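\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}

\title{Finite coverings and Gromov ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q56; Secondary 32J10, 32J17, 32L05, 14L30}
\keywords{Dominating sprays, Oka manifolds, unramified coverings, rational invariants}

\begin{document}

\begin{abstract}
A complex manifold is elliptic in the sense of Gromov if it carries a dominating holomorphic spray. We construct a compact K\"ahler threefold which is not elliptic, and not even subelliptic, but has an elliptic unramified double covering. Every nontrivial finite group is the deck group of a similar example of higher dimension.
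\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the behaviour of ellipticity under finite unramified coverings. Ellipticity was introduced by M.~Gromov \cite{G} as a sufficient condition for the Oka principle, that is, for the homotopy principle for holomorphic maps from Stein manifolds. F.~Forstneri\v c \cite{F1} showed that a weaker condition, subellipticity, is also sufficient.

We recall the definitions. A \emph{spray} on a complex manifold $Y$ is a holomorphic vector bundle $p\colon E\to Y$ together with a holomorphic map $s\colon E\to Y$ which is the identity on the zero section. We write $s_y$ for the restriction of $s$ to the fibre $E_y$, and call the vectors in the image of $(ds_y)_0$ the \emph{velocities} of $s$ at $y$. A family of sprays is \emph{dominating at $y$} if its velocities span $T_yY$, and \emph{dominating} if this holds for all $y$. The manifold is \emph{elliptic} if it has a dominating spray, and \emph{subelliptic} if it has a finite dominating family of sprays. If $s$ is defined only near the zero section, we speak of a \emph{local spray}.

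The simplest example is the spray $(y,\zeta)\mapsto y+\zeta$ on the tangent bundle of a complex torus.

Let $X\to Y$ be an unramified holomorphic covering. The fibres of a vector bundle are simply connected, so sprays lift from $Y$ to $X$. Hence $X$ is elliptic or subelliptic whenever $Y$ is (see \cite[3.5.B$''$]{G}, \cite[Proposition 1.6]{F1}). Right after this proposition Forstneri\v c asks whether the converse is true. The question is raised again by F.~Kutzschebauch, F.~L\'arusson and G.~Schwarz \cite{KLS}. We consider it for finite coverings, where, as far as we know, it has remained open.

There are good reasons to expect a positive answer. The Oka property does pass from $X$ to $Y$ (see \cite[Section 5.6]{F2}). A Stein Oka manifold is elliptic \cite[3.2.A]{G}, and Forstneri\v c and L\'arusson \cite{FL} proved that a projective Oka manifold is elliptic. So ellipticity descends whenever $Y$ is Stein or projective.

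On the other hand, Y.~Kusakabe \cite{K} found noncompact Oka manifolds which are not elliptic. Recently Kusakabe and S.~Matsumura \cite{KM} showed that certain Oka manifolds, among them the Kummer surfaces of algebraic dimension zero, do not have even a local dominating spray. For our question one needs an obstruction which disappears on a finite covering.

Our aim is to prove that neither ellipticity nor subellipticity descends along finite unramified coverings (Theorem \ref{main}). Descent fails already for double coverings of compact K\"ahler threefolds which are arbitrarily small deformations of projective ones. These threefolds are Oka and do have local dominating sprays, so the obstruction is a global one. Descent also fails for a two-sheeted universal covering, and for every nontrivial finite deck group.

The reason is the following. If a finite group acts on a manifold with an equivariant dominating spray, then its fixed set is elliptic (see \cite{KLS}). For a free action this says nothing. We show, using the theorem of Rosenlicht on rational invariants, that a fixed point may be replaced by an invariant submanifold whose meromorphic functions are all invariant. A free action can have such submanifolds.

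Rosenlicht's theorem is used in a similar way in the theory of holomorphic geometric structures, for example by S.~Dumitrescu \cite{D}. The sprays on our covering manifolds are obtained by adapting the arguments of S.~Kaliman and M.~Zaidenberg for algebraic sprays (\cite{KZ1}, \cite{KZ2}) to the negative bundles used in \cite{FL}.

Our examples start in dimension three, and we leave open the following

\begin{question}
Does ellipticity descend along finite unramified coverings of compact complex surfaces?
\end{question}

\section{Auxiliary results}

The first statement says that the fibres of a vector bundle cannot be told apart by a map to a projective space, unless their base points can be told apart by meromorphic functions.

\begin{proposition}\label{fibres}
Let $Z$ be a connected complex manifold, and let $\sigma$ be an automorphism of $Z$ such that $\varphi\circ\sigma=\varphi$ for every meromorphic function $\varphi$ on $Z$. Let $E\to Z$ be a holomorphic vector bundle and $h\colon E\to\PP^N$ a holomorphic map. Then for all $z$ in a dense subset of $Z$ there is a linear isomorphism $g\colon E_z\to E_{\sigma(z)}$ such that $h\circ g=h$ on $E_z$.
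\end{proposition}

We first compare finitely many Taylor coefficients. Let $r$ be the rank of $E$.

\begin{lemma}\label{rosenlicht}
Let $V$ be a finite-dimensional algebraic representation of $\GL_r(\C)$. Let $a$ be a meromorphic section of the bundle with fibre $V$ associated with $E$, holomorphic on the complement $Z^\circ$ of a proper analytic subset of $Z$. Then there are a dense open set $U\subset Z^\circ$ and meromorphic functions $\varphi_1,\dots,\varphi_l$ on $Z$, holomorphic on $U$, with the following property. If $z,z'\in U$ and $\varphi_j(z)=\varphi_j(z')$ for all $j$, then some linear isomorphism $E_z\to E_{z'}$ takes $a(z)$ to $a(z')$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rosenlicht}]
Let $\mathcal F$ be the bundle of frames of $E$ over $Z^\circ$. It is a connected manifold, and $a$ defines a $\GL_r$-equivariant holomorphic map $\alpha\colon\mathcal F\to V$. The Zariski closure $W$ of $\alpha(\mathcal F)$ is invariant. It is irreducible, since the ring of holomorphic functions on $\mathcal F$ has no zero divisors.

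By the theorem of Rosenlicht (\cite{R}, see also \cite[\S 2]{PV}) there are an invariant nonempty Zariski open set $W_0\subset W$ and invariant regular functions $\psi_1,\dots,\psi_l$ on $W_0$ which separate the orbits in $W_0$. The set $\alpha^{-1}(W_0)$ is the preimage in $\mathcal F$ of a dense open set $U\subset Z^\circ$, and $\psi_j\circ\alpha$ descends to a holomorphic function $\varphi_j$ on $U$. If these functions agree at $z$ and $z'$, then the frames at $z$ and the frames at $z'$ are mapped by $\alpha$ onto the same orbit. This gives the required isomorphism.

It remains to see that $\varphi_j$ is meromorphic on all of $Z$. Write $\psi_j=P/Q$, where $P,Q$ are polynomials on $V$ and $Q|_W\ne0$. The function $Q\circ\alpha$ does not vanish identically on any nonempty open subset of $\mathcal F$. Take a holomorphic frame of $E$ on a connected neighbourhood of an arbitrary point of $Z$. After multiplying it by a constant matrix we may assume that $Q\circ\alpha$ is not identically zero along this frame. The coordinates of $a$ in the frame are meromorphic, and hence so is $\varphi_j=P(a)/Q(a)$.
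\end{proof}

\begin{proof}[Proof of Proposition \ref{fibres}]
Choose a hyperplane in $\PP^N$ which does not contain the image of the zero section, and let $y_1,\dots,y_N$ be affine coordinates on its complement. Let $Z^\circ$ be the set of points $z$ for which $h(0_z)$ lies in this complement. For $z\in Z^\circ$ we have Taylor expansions
\[
y_j\circ h|_{E_z}=\sum_{k\ge0}a_{jk}(z),\qquad a_{jk}(z)\in\Sym^kE_z^*.
\]
Every $a_{jk}$ is a meromorphic section of $\Sym^kE^*$ on $Z$. Indeed, near any point of the zero section $y_j\circ h=h_j/h_0$, where $h_j,h_0$ are holomorphic and $h_0(0_z)\not\equiv0$. Then $h_0(0_z)^{k+1}a_{jk}(z)$ is holomorphic.

Apply Lemma \ref{rosenlicht} to the section $(a_{jk})_{j\le N,\,k\le n}$, and let $U_n$ be the resulting dense open set. By Baire's theorem the set $\bigcap_n\bigl(U_n\cap\sigma^{-1}(U_n)\bigr)$ is dense. Fix a point $z$ in it. Let $I_n$ be the set of linear isomorphisms $g\colon E_z\to E_{\sigma(z)}$ such that
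\[
a_{jk}(\sigma(z))\circ g=a_{jk}(z)\qquad(j\le N,\ k\le n).
\]
Since all meromorphic functions are $\sigma$-invariant, $I_n$ is nonempty by the Lemma. The sets $I_n$ form a decreasing sequence of Zariski closed subsets of a variety isomorphic to $\GL_r(\C)$. Such a sequence stabilizes, so there is an element $g$ common to all of them. The maps $h\circ g$ and $h$ have the same Taylor series at the origin of $E_z$, and therefore coincide on $E_z$.
\end{proof}

\begin{corollary}\label{obstruction}
Let a finite group $\Gamma$ act freely on a complex manifold $X$, let $\rho\colon X\to Y=X/\Gamma$ be the quotient map, and let $\sigma\in\Gamma$. Let $S$ be a projective manifold with an automorphism $\iota$ of finite order, and let $q\colon X\to S$ be a holomorphic submersion such that $q\circ\sigma=\iota\circ q$. Assume that

\textup{a)} a connected component $C$ of the fixed set of $\iota$ is a smooth curve of genus at least two;

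\textup{b)} $q^{-1}(C)$ contains a nonempty connected $\sigma$-invariant complex submanifold $Z$ whose meromorphic functions are all $\sigma$-invariant.

Then no family of sprays on $Y$ is dominating at a point of $\rho(Z)$. In particular, $Y$ is not subelliptic.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{obstruction}]
Let $m$ be the order of $\iota$. For $c\in C$ put
\[
\Pi_c=\frac1m\sum_{j=0}^{m-1}(d\iota_c)^j\colon T_cS\to T_cS.
\]
This map is the identity on $T_cC$. Since $q$ is a submersion, $\Pi_{q(z)}\circ dq_z\ne0$ for every $z\in Z$. We shall show that the velocities of all sprays on $Y$, lifted to $z$, lie in the kernel of this nonzero map.

Let $s\colon E\to Y$ be a spray, and let $\tilde s\colon\rho^*E\to X$ be its lift. Thus $\tilde s_x\colon E_{\rho(x)}\to X$ is the unique lift of $s_{\rho(x)}$ which takes $0$ to $x$. By uniqueness, $\tilde s_{\sigma(x)}=\sigma\circ\tilde s_x$. So the maps $h_z=q\circ\tilde s_z$ satisfy $h_{\sigma(z)}=\iota\circ h_z$. We have to prove that
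\begin{equation}\label{kernel}
\Pi_{q(z)}\circ(dh_z)_0=0\qquad(z\in Z).
\end{equation}
By continuity it is enough to do this for a dense set of points $z$.

Apply Proposition \ref{fibres} to the restriction of $q\circ\tilde s$ to $\rho^*E|_Z$. For a dense set of $z$ it gives an automorphism of the vector space $E_{\rho(z)}$ whose inverse $g$ satisfies
\begin{equation}\label{equiv}
\iota\circ h_z=h_z\circ g.
\end{equation}
Write $E_{\rho(z)}=V_1\oplus V'$, where $V_1$ is the generalized eigenspace of $g$ for the eigenvalue $1$, and $V'$ is the sum of the other generalized eigenspaces.

We have $\Pi_{q(z)}\circ d\iota=\Pi_{q(z)}$. So \eqref{equiv} gives $\Pi_{q(z)}\circ(dh_z)_0\circ(g-1)=0$. As $g-1$ is invertible on $V'$, equality \eqref{kernel} holds on $V'$.

On $V_1$ we have $g=\exp\nu$ with $\nu$ nilpotent. Let $a$ be a homogeneous term of the Taylor series of $h_z|_{V_1}$ in some local coordinates on $S$, and let $e\in V_1$. By \eqref{equiv}, $h_z\circ g^m=h_z$. Hence the polynomial $t\mapsto a(\exp(t\nu)e)-a(e)$ vanishes on $m\Z$, and so it vanishes identically. Taking $t=1$ we get $\iota\circ h_z=h_z\circ g=h_z$ on $V_1$. This means that $h_z$ maps $V_1$ into the fixed set of $\iota$, and hence into $C$. A holomorphic map from a vector space to a curve of genus at least two is constant. So \eqref{kernel} holds on $V_1$ as well.
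\end{proof}

We turn to the construction of sprays.

\begin{proposition}\label{principal}
Let $S$ be a connected projective subelliptic manifold. Then $S$ has a dominating spray $s$, on a bundle $p\colon E\to S$, with the following property. For every connected commutative complex Lie group $G$ and every holomorphic principal $G$-bundle $P\to S$ there is an isomorphism $\theta\colon p^*P\to s^*P$ which is the identity over the zero section. Moreover, the total space of every such bundle $P$ is elliptic.
\end{proposition}

We write $\theta_e\colon P_{p(e)}\to P_{s(e)}$ for the value of $\theta$ at $e\in E$. The case $G=\C^*$ gives the same isomorphisms for line bundles.

\begin{lemma}\label{negative}
Let $A$ be a very ample line bundle on a connected projective manifold $S$ such that $H^1(S,A^k)=0$ for all $k\ge1$. Let $E$ be a direct sum of copies of $A^{-1}$. Then isomorphisms $\theta$ as in Proposition \ref{principal} exist for every spray $s\colon E\to S$.
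\end{lemma}

\begin{proof}[Proof of Lemma \ref{negative}]
First we show that $p^*\colon H^1(S,\cO)\to H^1(E,\cO)$ is onto. The sections of $A$ define a proper map from $E$ to a vector space, which is an embedding outside the zero section. So $E$ is strongly pseudoconvex, and $H^1(E,\cO)$ is finite-dimensional \cite{AG}. Compute this group by the covering $\{p^{-1}(U_j)\}$, where $\{U_j\}$ is a finite Stein covering of $S$. The coboundary map is a continuous map of Fr\'echet spaces whose image has finite codimension in the space of cocycles. Hence this image is closed.

A cocycle is the sum of its Taylor series along the fibres. The term of degree $k\ge1$ is a cocycle on $S$ with values in $\Sym^kE^*$, which is a sum of copies of $A^k$. So this term is a coboundary. By closedness the whole cocycle is cohomologous to its term of degree zero, as claimed.

Now write $G=\mathfrak g/\Lambda$, where $\mathfrak g$ is the Lie algebra and $\Lambda$ is discrete. Let $\mathcal G$ be the sheaf of holomorphic maps to $G$. We have an exact sequence
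\[
H^1(E,\cO)\otimes\mathfrak g\longrightarrow H^1(E,\mathcal G)\longrightarrow H^2(E,\Lambda).
\]
The class $c=[s^*P]-[p^*P]\in H^1(E,\mathcal G)$ is trivial on the zero section. Since $E$ retracts onto the zero section by a deformation, the image of $c$ in $H^2(E,\Lambda)$ is zero. By the first part of the proof, $c=p^*c_0$ for some $c_0\in H^1(S,\mathcal G)$. Restriction to the zero section gives $c_0=0$.

So there is an isomorphism $p^*P\to s^*P$. Over the zero section it is an automorphism $\beta$ of $P$. Composing with $p^*\beta^{-1}$ we obtain $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{principal}]
Let $s_j\colon E_j\to S$ be a finite dominating family of sprays. By Serre's theorems there is a bundle $A$ as in Lemma \ref{negative} such that all $E_j\otimes A$ are generated by global sections. Then every $E_j$ is a quotient of a sum of copies of $A^{-1}$. Composing $s_j$ with the quotient map does not change its velocities. So we may assume that every $E_j$ is itself such a sum.

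Let $s\colon E\to S$ and $s'\colon E'\to S$ be two sprays on bundles of this form. Lemma \ref{negative}, applied to each summand of $E'$, gives an isomorphism $\theta\colon p^*E'\to s^*E'$ which is the identity over the zero section. The formula $(e,e')\mapsto s'(\theta_e e')$ defines a spray on $E\oplus E'$ which restricts to $s$ on $E$ and to $s'$ on $E'$. Repeating this, we get one dominating spray $s$ on a sum $E$ of copies of $A^{-1}$. By Lemma \ref{negative} it has the required property.

Finally, let $q\colon P\to S$ be a principal $G$-bundle. Then
\[
(x,e,\zeta)\longmapsto\theta_e(x)\cdot\exp\zeta\qquad(x\in P,\ e\in E_{q(x)},\ \zeta\in\mathfrak g)
\]
is a spray on the bundle $q^*E\oplus\mathfrak g$ over $P$. The velocities in the variable $e$ project onto $TS$, and those in the variable $\zeta$ span the kernel of $dq$. So this spray is dominating.
\end{proof}

The last lemma of this section lifts sprays to a blow-up.

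\begin{lemma}\label{blowup}
Let $D$ be a smooth closed curve on a complex surface $M$, and let $\pi\colon\tilde M\to M$ be the blow-up of a finite subset of $D$. Let $s$ be a spray on a bundle $p\colon E\to M$. Assume that $s^*D=p^*D$ as divisors on $E$, and that $s=p$ on $p^{-1}(D)$. Then $s$ lifts to a spray $\pi^*E\to\tilde M$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{blowup}]
Let $\mathcal J$ be the ideal sheaf of the finite subset. Both ideals $s^{-1}\mathcal J\cdot\cO_E$ and $p^{-1}\mathcal J\cdot\cO_E$ contain the ideal of the smooth hypersurface $p^{-1}(D)$, and they agree modulo this ideal. So they are equal. Hence the composition of $\pi^*E\to E$ with $s$ pulls $\mathcal J$ back to an invertible ideal, and lifts to $\tilde M$ by the universal property of the blow-up. The lift is the identity on a dense subset of the zero section, and so on all of it.
\end{proof}

\section{Ellipticity of quotients}

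Our main result is the following

\begin{theorem}\label{main}
\textup{a)} There is a holomorphic family of unramified double coverings $X_t\to Y_t$, $t\in\C$, of compact K\"ahler threefolds such that every $X_t$ is elliptic, while $Y_t$ is not subelliptic for $t\notin\Q(i)$. For $t\in\Q(i)$ the threefold $Y_t$ is projective and elliptic.

\textup{b)} There is a compact complex threefold which is not subelliptic, but whose universal covering is two-sheeted and elliptic.

\textup{c)} Every nontrivial finite group $\Gamma$ acts freely on a compact K\"ahler elliptic manifold $X$ in such a way that $X/\Gamma$ is not subelliptic. Moreover, $X/\Gamma$ is the total space of a holomorphic fibre bundle with elliptic base and elliptic fibre.
\end{theorem}

\begin{remark}
All these quotients are Oka manifolds, being covered by elliptic ones. By Lemma \ref{local} below, those in a) and b) have local dominating sprays. So the Oka property and a local dominating spray together do not make a compact K\"ahler manifold elliptic. They do so in the presence of a positive line bundle (\cite{FL}, \cite{KM}).
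\end{remark}

Let $B$ be either $\PP^1$ or a curve of genus one. Choose a meromorphic function $f$ of degree three on $B$ with simple zeros and poles. Choose also a holomorphic vector field $\partial$ on $B$ which does not vanish at these six points. Let $S\subset B\times\PP^1\times\PP^1$ be the closure of the surface
\[
uv=f(b).
\]
If locally $f=f_1/f_0$, where $f_0,f_1$ have no common zeros, then the equation of $S$ in homogeneous coordinates is $f_0u_1v_1=f_1u_0v_0$. It shows that the projection $(b,u,v)\mapsto(b,u)$ is the blow-up of $B\times\PP^1$ at the six points where $u=f(b)=0$ or $u=f(b)=\infty$. So $S$ is a smooth connected projective surface.

Let $\iota$ be the involution of $S$ which exchanges $u$ and $v$. Its fixed set is the curve $C$ given by $u=v$, $u^2=f(b)$. This is a smooth connected double covering of $B$ with six branch points. Its genus is $2$ if $B=\PP^1$, and $4$ otherwise.

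The projection $S\to B$ has two disjoint sections, $\Sigma=\{u=0,\ v=\infty\}$ and $\iota(\Sigma)$. It has six singular fibres. Each of them consists of two $(-1)$-curves, one meeting $\Sigma$ and the other meeting $\iota(\Sigma)$. These two curves cross at a point where $u=v=0$ or $u=v=\infty$. We call the six crossing points the \emph{nodes}.

\begin{lemma}\label{surface}
The surface $S$ is subelliptic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{surface}]
We construct three sprays which, together with their conjugates by $\iota$, form a dominating family.

\emph{1) Points other than the nodes.} Contract the six components of singular fibres which meet $\iota(\Sigma)$. We get a $\PP^1$-bundle $M\to B$ with two disjoint sections, $\Sigma$ and the image $D$ of $\iota(\Sigma)$. So $N=M\setminus D$ is a line bundle over $B$, and $M$ is its fibrewise compactification. The surface $S$ is the blow-up of $M$ at six points of $D$. We regard $N$ as an open subset of $S$. Then $N\cup\iota(N)$ is the complement of the nodes.

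Translations in the fibres of $N$ extend to $M$ and fix $D$ pointwise. They define a spray $(x,e)\mapsto x+e$ on the pull-back of the bundle $N$ to $M$. This spray satisfies the conditions of Lemma \ref{blowup}. At the points of $N$ its velocities span the tangent lines to the fibres.

The curve $B$ is homogeneous, and hence elliptic. Let $s\colon E\to B$ be the spray given by Proposition \ref{principal}. The linear isomorphisms $\theta_e\colon N_{p(e)}\to N_{s(e)}$ extend to the fibres of $M$. So $(x,e)\mapsto\theta_e(x)$ is a spray on the pull-back $E_M$ of $E$ to $M$, and it satisfies the first condition of Lemma \ref{blowup}. Compose it with the natural map $E_M\otimes\cO(-D)\to E_M$. This map is zero over $D$ and is an isomorphism over $N$. So the new spray satisfies both conditions, and at the points of $N$ its velocities project onto $TB$.

These two sprays lift to $S$, and together they are dominating on $N$. Their conjugates are dominating on $\iota(N)$.

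\emph{2) The nodes.} Now regard $S$ as the blow-up of $B\times\PP^1$ at six points of the curve $D'=\{u=0\}\cup\{u=\infty\}$. Let $\ell\colon\cO(-D')\to\cO$ be the natural map. The formula
\[
(b,u;e)\longmapsto\bigl(\exp(\ell(e)\partial)\,b,\ u\bigr)
\]
defines a spray on the line bundle $\cO(-D')$. It preserves $u$ and does not move the points of $D'$. By Lemma \ref{blowup} it lifts to $S$.

Near $u=0$ the velocities of this spray are the multiples of the vector field $u\partial$. Near a node $(b_0,0,0)$ the functions $u$ and $v=f/u$ are coordinates on $S$, and in these coordinates
\[
u\partial=(\partial f)\,\frac{\partial}{\partial v}.
\]
Since $(\partial f)(b_0)\ne0$, the vector $\partial/\partial v$ is a velocity at the node. The conjugate spray has the velocity $\partial/\partial u$ there. The nodes with $u=v=\infty$ are treated in the same way, with $1/u$, $1/v$, $1/f$ in place of $u$, $v$, $f$.
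\end{proof}

Let $\kappa\colon S\to K$ be a holomorphic map to a complex manifold such that $\kappa\circ\iota=\kappa$. Let $W\to K$ be a holomorphic principal bundle whose structure group $F$ is a one-dimensional compact complex torus. Choose a point $\tau\in F$ of order two, and put
\begin{equation}\label{construction}
X=S\times_KW,\qquad\sigma(x,w)=(\iota(x),\,w+\tau),\qquad Y=X/\langle\sigma\rangle.
\end{equation}
The involution $\sigma$ has no fixed points. So $X\to Y$ is an unramified double covering of compact connected threefolds. The projection $q\colon X\to S$ is a principal $F$-bundle, and $q\circ\sigma=\iota\circ q$. Let $Z=q^{-1}(C)$. This is a smooth connected $\sigma$-invariant surface.

\begin{lemma}\label{threefold}
The threefold $X$ is elliptic. If the only irreducible compact curves in $Z$ are the fibres of $Z\to C$, then $Y$ is not subelliptic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{threefold}]
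The first statement follows from Lemma \ref{surface} and Proposition \ref{principal}.

Let $\varphi$ be a meromorphic function on $Z$. By assumption its poles lie in finitely many fibres. On every other fibre $\varphi$ is holomorphic, and hence constant. Since $\sigma$ preserves each fibre of $Z\to C$, we have $\varphi\circ\sigma=\varphi$. Now apply Corollary \ref{obstruction}.
\end{proof}

\begin{lemma}\label{local}
The threefold $Y$ always has a local dominating spray.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
We use flows of twisted vector fields, as in \cite{FL}. Take an ample line bundle $A_0$ on $S$. Then $\iota$ lifts to an involution of the ample bundle $A=A_0\otimes\iota^*A_0$. Let $A^\times$ be the complement of the zero section, and let $P=X\times_SA^\times$. This is a principal bundle over $S$ with the group $G=F\times\C^*$. The involution $\sigma$ lifts to an involution of $P$ commuting with $G$. So $P\to Y$ is a principal bundle with the group $H=\C^*\times\langle\sigma\rangle$.

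For large $k$ the vector bundle $(TP/G)\otimes A^k$ on $S$ is generated by global sections. These sections form a finite-dimensional $H$-invariant space $V$ of vector fields on $P$, which span $TP$ at every point. The time-one flow $(x,\xi)\mapsto\exp(\xi)\,x$ is defined on an $H$-invariant neighbourhood of $P\times\{0\}$ in $P\times V$, and is $H$-equivariant. It descends to a local dominating spray on the vector bundle $(P\times V)/H\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) For $t\in\C$ let $\Lambda_t\subset\C^2$ be the lattice generated by
\[
(1,0),\qquad(i,0),\qquad(0,1),\qquad(t,i),
\]
and let $T_t=\C^2/\Lambda_t$. The second coordinate makes $T_t$ a principal bundle over $B=\C/\Z[i]$ with the group $F=\C/\Z[i]$. In \eqref{construction} take $K=B$ and $W=T_t$, and let $\kappa$ be the projection. We obtain a holomorphic family of coverings $X_t\to Y_t$. The threefold $X_t\subset S\times T_t$ is K\"ahler, and averaging a K\"ahler form shows that $Y_t$ is K\"ahler as well. By Lemma \ref{threefold}, every $X_t$ is elliptic.

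Suppose that $Z=C\times_BT_t$ contains an irreducible curve which is not a fibre. Its image $\Delta\subset T_t$ is a curve which maps onto $B$. Then $\Delta\cdot F>0$ and $F^2=0$, so $(\Delta+nF)^2>0$ for large $n$. A compact surface with a divisor of positive self-intersection is projective \cite[IV.6]{BHPV}. By Poincar\'e's reducibility theorem, $T_t$ then contains a one-dimensional subtorus which maps onto $B$. Let $z_1=az_2$ be its tangent line. For some positive integer $n$ both $(na,n)$ and $(nai,ni)$ lie in $\Lambda_t$. This means that $na\in\Z[i]$ and $nai-nt\in\Z[i]$, whence $t\in\Q(i)$. Thus, for $t\notin\Q(i)$ the threefold $Y_t$ is not subelliptic by Lemma \ref{threefold}.

If $t\in\Q(i)$, then $\Lambda_t$ is commensurable with $\Z[i]^2$. So $T_t$, $X_t$ and $Y_t$ are projective. Since $Y_t$ is Oka, it is elliptic by \cite[Theorem 1.1]{FL}.

\smallskip
b) Take $B=\PP^1$ and $K=B\times\Sym^2\PP^1=\PP^1\times\PP^2$, and put $\kappa(b,u,v)=(b,\{u,v\})$. Let $W\to K$ be a Calabi--Eckmann manifold \cite{CE}. This is a holomorphic principal bundle with a one-dimensional torus $F$ as the structure group. Topologically it is the product $S^3\times S^5\to\PP^1\times\PP^2$ of two Hopf fibrations.

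The surface $S$ is now rational, and hence simply connected. So $\pi_1(X)$ is the cokernel of the boundary map $\pi_2(S)\to\pi_1(F)$. Since $\pi_2(K)\to\pi_1(F)$ is an isomorphism, this is the cokernel of $\kappa_*\colon\pi_2(S)\to\pi_2(K)=\Z^2$. The section $\Sigma$ is mapped to $(1,0)$, and a component of a singular fibre is mapped to $(0,1)$. Thus $X$ is simply connected.

Suppose that an irreducible curve in $Z$ maps onto $C$, and let $\Delta$ be its normalization. The induced map $\Delta\to\PP^1=B$ has positive degree. But it factors through $W$, and $H^2(W,\Z)=0$. This contradiction shows that Lemma \ref{threefold} applies: $X$ is elliptic and $Y$ is not subelliptic.

\smallskip
c) If a subgroup $H\subset\Gamma$ acts on a manifold $M$, put
\[
M^{(H)}=\{\phi\colon\Gamma\to M\ :\ \phi(h\delta)=h\phi(\delta)\ \text{ for all }h\in H,\ \delta\in\Gamma\}.
\]
This is a product of $[\Gamma:H]$ copies of $M$. The group $\Gamma$ acts on it by $(\gamma\phi)(\delta)=\phi(\delta\gamma)$, and the projection $\phi\mapsto\phi(1)$ is $H$-equivariant.

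Let $T_0$ be a two-dimensional torus with no nonconstant meromorphic functions. For every $\gamma\ne1$ let the cyclic group $\langle\gamma\rangle$ act freely on $T_0$ by translations, and put
\[
T=\prod_{\gamma\ne1}T_0^{(\langle\gamma\rangle)}.
\]
This is a power of $T_0$, so it has no nonconstant meromorphic functions either. The group $\Gamma$ acts freely on $T$, since $\gamma$ has no fixed points on the factor with index $\gamma$.

Choose $\sigma\in\Gamma$ of order $m\ge2$, and a primitive $m$-th root of unity $\varepsilon$. Let $S'$ be the blow-up of $\PP^3$ along a smooth quartic curve in the plane $x_3=0$. The blow-up of a projective space along a smooth centre is subelliptic by a theorem of L\'arusson and Truong \cite{LT}. So $S'$ is elliptic by Proposition \ref{principal}.

The automorphism $\operatorname{diag}(1,1,1,\varepsilon)$ of $\PP^3$ lifts to an automorphism $\iota'$ of $S'$. On the normal bundle of the quartic it has the eigenvalues $1$ and $\varepsilon$. Hence the fixed set of $\iota'$ is the disjoint union of a point, the strict transform of the plane, and the section $C'$ of the exceptional divisor formed by the $\varepsilon$-eigendirections. The curve $C'$ has genus three.

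Let $\sigma$ act on $S'$ as $\iota'$, and put $R=(S')^{(\langle\sigma\rangle)}$ and $X=R\times T$. The manifold $X$ is a product of compact K\"ahler elliptic manifolds, so it is K\"ahler and elliptic. The diagonal action of $\Gamma$ on $X$ is free. For a point $c\in C'$ the constant map $\phi_c\equiv c$ belongs to $R$ and is fixed by $\Gamma$. Corollary \ref{obstruction}, applied to $q(\phi,w)=\phi(1)$ and $Z=\{\phi_c\}\times T$, shows that $X/\Gamma$ is not subelliptic.

Finally, $X/\Gamma\to T/\Gamma$ is a holomorphic fibre bundle with the elliptic fibre $R$. All automorphisms of a torus are affine. So the standard spray on the tangent bundle of $T$ is $\Gamma$-equivariant, and the base $T/\Gamma$ is elliptic too.
\end{proof}

\begin{remark}
The assumptions of Corollary \ref{obstruction} remain valid if $X$ is multiplied by any complex manifold with the trivial action of $\Gamma$. Multiplying the examples in a) and b) by $\PP^{n-3}$, we get coverings with the same properties in every dimension $n\ge3$.
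\end{remark}

\end{document}
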